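# The order of the defect variance of arithmetic random waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurlberg, Wigman and Yesha showed that, for almost all energies $n$, the defect variance of an arithmetic random wave on a disc of radius $T/\sqrt n$, with $T>n^\varepsilon$, decays faster than any power of $\log n$. Their lower bound is about $T^{-3}$. We prove the upper bound $n^{o(1)}T^{-2}$ at all scales for more than 85% of energies. For almost all energies we show that the variance is $T^{-2+o(1)}$ when $\exp((\log n)^{0.36})\le T\le n^{o(1)}$, and that the upper end of this range cannot be extended. We also improve the bounds valid for every energy. Finally, for almost all energies, every eigenfunction has small defect on every disc with $T\ge\exp((\log n)^{0.7})$.

## 1. Introduction

Let $\mathcal S$ be the set of positive sums of two squares. Densities, and the words "almost all", are relative to $\mathcal S$. Identify $\mathbb Z^2$ with $\mathbb Z[i]$, and put $\mathcal E_n=\{\lambda:|\lambda|^2=n\}$ and $N=N_n=\#\mathcal E_n$. The arithmetic random wave $f_n$ is the centred stationary Gaussian field on $\mathbb R^2/\mathbb Z^2$ with covariance
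$$\Gamma(x)=\frac1N\sum_{\lambda\in\mathcal E_n}e^{2\pi i\langle\lambda,x\rangle}.$$
For $0<s\le 1/2$ write
$$\mathcal D(f;x,s)=\frac1{\pi s^2}\int_{|y-x|<s}\operatorname{sgn}f(y)\,dy,\qquad \mathrm{Var}=\operatorname{Var}\mathcal D(f_n;0,s),\qquad T=s\sqrt n .$$
We recall that $N\le n^{o(1)}$ always, and that $N=(\log n)^{(\log 2)/2+o(1)}$ for almost all $n$ (see [KWY, §1.1]). Here $(\log 2)/2=0.3465\ldots$

### Previous results

The best results I know of are those of Kurlberg, Wigman and Yesha [KWY, Theorems 1.1–1.4 in the arXiv numbering].

* **(K1)** For small $\varepsilon>0$, all $n$ and $T>n^\varepsilon$, one has $\mathrm{Var}\ll N^{-\delta}$ for each $\delta<4\varepsilon$.
* **(K2)** For almost all $n$ and $T>n^\varepsilon$, one has $\mathrm{Var}\ll N^{-A}$ for each $A$. This saves an arbitrary power of $\log n$.
* **(K3)** For all $n$ and large $T$, one has $\mathrm{Var}\gg N^{-A(\delta)}T^{-3-\delta}$ for each $\delta>0$. If $2\pi T$ stays away from the zeros of $J_1$, then $\mathrm{Var}\gg T^{-3}$.
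* **(K4)** For almost all $n$, eigenfunctions whose Fourier coefficients have equal modulus have defect $o(1)$ on most discs, as $T\to\infty$.

For random spherical harmonics the defect variance has the order corresponding to $T^{-2}$ [MaW]. Muirhead and Wigman [MuW] give a recent account and prove uniform sign-balance for random spherical harmonics and band-limited waves. The recent bounds of Xie and Zhang [XZ] count exactly vanishing sums of points of $\mathcal E_n$. The defect depends instead on nearly vanishing sums, of unbounded length.

### New results

Let $P_1>\dots>P_r$ be the primes $\equiv1\pmod 4$ that divide $n$ exactly once, and let $R_j=P_jP_{j+1}\cdots P_r$. Put $P_j=R_j=1$ for $j>r$. Call an index $j$ *deficient* if $P_j^{2^j}<R_j$, and define
$$Q(n)=\min\{P_j^{2^{j-1}}: j\text{ deficient}\},\qquad \min\emptyset=\infty .$$

**Theorem 1.** There is a set $\mathcal S^*\subset\mathcal S$ of density one such that, for all $n\in\mathcal S^*$ and all $s$,
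$$\mathrm{Var}\le \frac{\exp((\log n)^{0.35})}{\min(T,Q(n))^2}.$$
Moreover:

(a) $Q(n)=\infty$ on a set of lower density greater than $0.85$;

(b) the upper density of $\{n:Q(n)\le n^c\}$ tends to $0$ as $c\to0$.

Thus, in the range $T>n^\varepsilon$ of (K2), we have $\mathrm{Var}\le T^{-2+o(1)}$ for more than 85% of energies. We save a power of $n$ outside a set of arbitrarily small upper density. For any function $\theta(n)\to0$, we have $\mathrm{Var}\le n^{-\theta(n)}$ for almost all $n$.

**Theorem 2.**

(a) Let $\theta(n)\to0$. Along a set of density one,
$$\mathrm{Var}=T^{-2+o(1)}\quad\text{uniformly for}\quad \exp((\log n)^{0.36})\le T\le n^{\theta(n)}.$$

(b) Let $\tau,\eta>0$. On a set of positive lower density, $\mathrm{Var}\le T^{-3+\eta}$ whenever $T\ge n^\tau$. So $\theta(n)$ in (a) cannot be replaced by a positive constant.

**Theorem 3.**

(a) Let $0<\varepsilon\le1/4$ and $\delta<2\varepsilon\max(4,\log_2(1/\varepsilon))$. Then $\mathrm{Var}\ll_{\varepsilon,\delta} N^{-\delta}$ for all $n\in\mathcal S$ and $T\ge n^\varepsilon$. In particular, every $\delta<2$ is admissible for $T\ge n^{1/4}$.

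(b) The exponent $2$ is optimal. For each $0<\varepsilon<1/2$ there is a sequence of energies with $N\to\infty$ and $\mathrm{Var}\ge N^{-2-o(1)}$ at $T=n^\varepsilon$.

(c) For all $n\in\mathcal S$ and all $T$ above an absolute constant, $\mathrm{Var}\gg N^{-2}T^{-3}$.

**Theorem 4.** Let $n\in\mathcal S^*$ and suppose that $A:=\min(T,Q(n))\ge\exp((\log n)^{0.7})$. Then every real eigenfunction $f$ with eigenvalue $4\pi^2n$ satisfies
$$\sup_x|\mathcal D(f;x,s)|\ll A^{-1/(3N^2)}.$$
For almost all $n$, this is $o(1)$ when $T\ge \exp((\log n)^{0.7})$, and at most $\exp(-(\log n)^{0.3})$ when $T\ge n^\varepsilon$.

There are two limitations. I do not obtain a *fixed* power of $n$ as a saving on a set of density one. Also, Theorem 4 removes both the flatness hypothesis and the averaging from (K4), but it needs larger discs.

The main step is Proposition 7, a small-ball estimate for sums of $k$ random points of $\mathcal E_n$ that is uniform in $k$. For fixed $k$, small nonzero sums were excluded for almost all $n$ in [BMW] and [S]. Like Sartori [S], who follows Bombieri and Bourgain [BB], we add one prime at a time. The new ingredient is the shift inequality (3.3), which squares the small-ball probability at each step.

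## 2. The variance and a random walk

Let $S_k$ be the sum of $k$ independent uniform elements of $\mathcal E_n$, and let $K(t)=(J_1(2\pi t)/\pi t)^2$. Then $K(0)=1$, $K(t)\ll(1+t)^{-3}$, and $K(t)\gg1$ on $[0,1/2]$.

Let $m_k(s)$ be the mean of $\Gamma(x-y)^k$ over $|x|,|y|<s$. Expanding $\Gamma^k$ and using the Gaussian arcsine identity gives, as in [KWY, §3.1],
$$m_k(s)=\mathbb E\,K(s|S_k|),\qquad \mathrm{Var}=\frac2\pi\sum_{k\text{ odd}}b_k\,m_k(s).\tag{2.1}$$
Here $b_k\asymp k^{-3/2}$ are the positive Taylor coefficients of $\arcsin$.

For odd $k$ we have $S_k\ne0$. Indeed, if $2^a\,\|\,n$, then each $\lambda/(1+i)^a$ is congruent to $1$ modulo $1+i$.

Put $d=N/2$, choose representatives $\lambda^1,\dots,\lambda^d$ of $\mathcal E_n/\{\pm1\}$, and let $\sigma(c)=\sum_j c_j\lambda^j$ for $c\in\mathbb Z^d$. Then $S_k=\sigma(\mathbf c_k)$, where $\mathbf c_k$ is simple random walk on $\mathbb Z^d$. The characteristic function $\phi=d^{-1}\sum_j\cos t_j$ of a step satisfies $|\phi|^k\le e^{-k(1-\phi)}+e^{-k(1+\phi)}$. Fourier inversion therefore gives, with $C$ absolute,
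$$\max_c\mathbb P(\mathbf c_k=c)\le2(Cd/k)^{d/2}.\tag{2.2}$$

## 3. The small-ball estimate

Let $X$ be a large power of two, $\ell=\log X$, and $n\in\mathcal S\cap(X/2,X]$. By Landau's theorem there are $\asymp X/\sqrt\ell$ such $n$. Put $n_0=n/R_1$.

For each prime $p\equiv1\pmod4$ write $p=x_p^2+y_p^2$ with $x_p>y_p>0$. If $a$ is a product of $j$ distinct such primes, put
$$w_a=\bigotimes_{p\mid a}(x_p,y_p)\in\mathbb Z^{2^j},\qquad w_1=1 .$$
This vector has positive entries and Euclidean norm $\sqrt a$.

For an integer $H\ge1$ let $Z_a^H=g\cdot w_a$, where $g$ is uniform on the integer points of $[-H,H]^{2^j}$. Let $Z,Z'$ be independent copies of $Z_a^H$, and put $M=M_a^H=\max(|Z|,|Z'|)$. For $p\nmid a$, the variable $x_pZ+y_pZ'$ is a copy of $Z_{ap}^H$. Define
$$U(a,p,H,Y)=\mathbb P\big(M\ne0,\ |x_pZ+y_pZ'|\le Y\big),$$
$$V(a,p,H,Y)=\frac1p+\mathbb E\Big[\mathbf 1_{M\ne0}\min\Big(1,\frac Y{\sqrt p\,M}\Big)\Big].$$

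Call $n$ *regular* if $n_0\le\ell^2$, $N\le\ell^{0.348}$, and
$$U(a,p,H,Y)\le\ell^5\,V(a,p,H,Y)\tag{3.1}$$
whenever $ap\mid R_1$ and $H,Y\in\{1,2,4,\dots,X\}$. Let $\mathcal S^*$ be the set of all sufficiently large regular integers.

**Lemma 5.** $\mathcal S^*$ has density one.

*Proof.* The bound on $N$ holds for almost all $n$. The number $n_0$ is squarefull or twice a squarefull number, so $n_0>\ell^2$ for only $O(X/\ell)$ of the $n\le X$.

Fix $a,H,Y$ and $z\ge1$. Given $Z,Z'$ with $M\ne0$, the convex set
$$\{(x,y):x^2+y^2\le2z,\ |xZ+yZ'|\le Y\}$$
contains the origin and has area $O(\sqrt z\,Y/M)$. Suppose it contains $t$ primitive vectors in the positive quadrant. Consecutive ones form, with the origin, $t-1$ non-overlapping triangles of area at least $1/2$. Hence $t\ll1+\sqrt z\,Y/M$.

The vectors $(x_p,y_p)$ with $z<p\le2z$ are distinct and primitive, and there are $O(z)$ of them. Therefore
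$$\sum_{z<p\le2z}U(a,p,H,Y)\ll1+\mathbb E\big[\mathbf 1_{M\neq0}\min(z,\sqrt z\,Y/M)\big]\ll z\,V(a,2z,H,Y).$$
Since $V$ decreases in its second argument, (3.1) fails for $O(z\ell^{-5})$ of these primes.

Sum over dyadic $z,H,Y\le X$. For each $a$, the primes $p\le X$ that violate (3.1) for some $H,Y$ have $\sum1/p\ll\ell^{-2}$. So the number of $n\le X$ divisible by some such product $ap$ is
$$\ll X\ell^{-2}\sum_{a\le X}1/a\ll X/\ell=o(X/\sqrt\ell).\qquad\square$$

Let $n\in\mathcal S^*$, and let $p_1,p_2,\dots$ be distinct primes among $P_1,\dots,P_r$, in any order. Put $p_0=a_0=1$, $a_j=p_1\cdots p_j$, and
$$\psi_j(\delta)=\max_{0\le i\le j}p_i^{-2^{j-i}}\min(1,\delta\sqrt{a_i}).$$
It follows from the definition that
$$\psi_j(\delta)\ge\min(1,\delta),\qquad \psi_{j-1}(\delta)^2\le\psi_j(\delta),\qquad \psi_j(u\delta)\le u\,\psi_j(\delta)\quad(u\ge1).\tag{3.2}$$
Define $L_0=1$ and $L_j=\ell^7\,2^{2^{j-1}}L_{j-1}^2$. Since $2^j\le N\le\ell$,
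$$L_j=\ell^{7(2^j-1)}2^{j2^{j-1}}\le\ell^{8\cdot2^j}.$$

**Lemma 6.** For every $H\in\{1,2,4,\dots\}$ the following hold.

* $(A_j)$ For $j\ge1$ and $\delta\sqrt{a_j}\ge1$: $\quad U(a_{j-1},p_j,H,\delta\sqrt{a_j})\le L_j\psi_j(\delta)$.
* $(B_j)$ For $j\ge0$ and $\delta>0$: $\quad\mathbb P(0<M_{a_j}^H\le\delta\sqrt{a_j})\le4\cdot2^{2^j}L_j^2\psi_j(\delta)^2$.

*Proof.* **$(B_0)$ holds, and $(A_j)$ implies $(B_j)$.** Put $Y=\delta\sqrt{a_j}$ and $\rho(H)=\mathbb P(0<|Z_{a_j}^H|\le Y)$. Then $\rho(H)\le L_j\psi_j(\delta)$ for every power of two $H$. For $j=0$ this is immediate. For $j\ge1$ it follows from $(A_j)$, because $\rho(H)=0$ when $Y<1$.

If $\rho(H)=0$, the left side of $(B_j)$ vanishes. Otherwise, choose $g^*$ in the box of size $H$ with $0<|g^*\cdot w_{a_j}|\le Y$. Translation by $g^*$ injects the solutions of $g\cdot w_{a_j}=0$ in that box into the set counted by $\rho(2H)$. So $\mathbb P(Z_{a_j}^H=0)\le2^{2^j}\rho(2H)$, and
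$$\mathbb P(0<M_{a_j}^H\le Y)\le2\rho(H)\big(\rho(H)+2^{2^j}\rho(2H)\big).\tag{3.3}$$
This gives $(B_j)$.

**$(B_{j-1})$ implies $(A_j)$.** The case $\delta\ge1$ is trivial, so let $\delta<1$. Then $1\le Y\le\sqrt X$, where again $Y=\delta\sqrt{a_j}$.

If $H>X$, conditioning on all coordinates of $g$ but one gives
$$\mathbb P(|Z_{a_j}^H|\le Y)\le\frac{2Y+1}{2H+1}\le\delta,$$
which suffices.

If $H\le X$, round $Y$ up to a power of two and apply (3.1). With $\widetilde M=M_{a_{j-1}}^H/\sqrt{a_{j-1}}$, we get
$$U\le2\ell^5\Big(\frac1{p_j}+\mathbb E\big[\mathbf 1_{\widetilde M\ne0}\min(1,\delta/\widetilde M)\big]\Big).$$
Here $1/p_j\le\psi_j(\delta)$, because $Y\ge1$. Let $t_1=O(\ell)$ be least with $2^{t_1}\delta\ge1$. By $(B_{j-1})$ and (3.2), the expectation is at most
$$\delta+\sum_{t=0}^{t_1}2^{1-t}\,\mathbb P(0<\widetilde M\le2^t\delta)\ll\ell\,2^{2^{j-1}}L_{j-1}^2\psi_j(\delta).$$
The implied constant is absolute, so $(A_j)$ follows for large $X$. $\square$

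Now take all $r$ primes in increasing order, and write $\psi=\psi_r$. Thus
$$\psi(\delta)=\max\Big(\min(1,\delta),\ \max_{j\le r}P_j^{-2^{j-1}}\min(1,\delta\sqrt{R_j})\Big).$$
An index that is not deficient contributes at most $\delta$. By inspecting the terms we get
$$\psi(\delta)\le\max(\delta,1/Q(n)),\qquad \psi(\delta)\le\delta\sqrt{n/P_1}.\tag{3.4}$$
Put $\Lambda=\exp(\ell^{0.349})$. This exceeds $\ell^{O(N)}$ for large regular $n$.

**Proposition 7.** For $n\in\mathcal S^*$, all $k\ge1$ and all $\delta>0$,
$$\mathbb P(0<|S_k|\le\delta\sqrt n)\le\Lambda\,\psi(\delta)^2 .$$

*Proof.* We may assume $\delta\ge n^{-1/2}$, so that $\psi(\delta)^2\ge1/X$. By Hoeffding's inequality,
$$\mathbb P(\|\mathbf c_k\|_\infty>\ell\sqrt k)\le Ne^{-\ell^2/2}\le X^{-2}.\tag{3.5}$$

Put $a=R_1$ and $D=2^r$. Each $\lambda\in\mathcal E_n$ is uniquely of the form $\mu\prod_{p\mid a}(x_p\pm iy_p)$ with $|\mu|^2=n_0$. So $\lambda=\gamma(\lambda)\cdot w_a$, where
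$$\gamma(\lambda)=\mu\bigotimes_{p\mid a}(1,\pm i)\in\mathbb Z[i]^D .$$
Define $\Phi:\mathbb Z^d\to\mathbb Z[i]^D=\mathbb Z^{2D}$ by $\Phi(c)=\sum_jc_j\gamma(\lambda^j)$. Then $\sigma(c)=\Phi(c)\cdot w_a$. The tensors $\bigotimes(1,\pm i)$ form a basis of $\mathbb C^D$, and both $\mu$ and $i\mu$ occur. Hence $\Phi$ has rank $2D$.

A fibre of $\Phi$ therefore contains at most $(3\ell\sqrt k)^{d-2D}$ points with $\|c\|_\infty\le\ell\sqrt k$. By (2.2), for each $g\in\mathbb Z^{2D}$,
$$\mathbb P\big(\Phi(\mathbf c_k)=g,\ \|\mathbf c_k\|_\infty\le\ell\sqrt k\big)\le\ell^{O(N)}k^{-D}.$$
The vectors $g$ that occur lie in $[-H,H]^{2D}$, where $H$ is the power of two in $[d\ell^2\sqrt k,\,2d\ell^2\sqrt k)$. This box has $\ell^{O(N)}k^D$ integer points. So the truncated law of $\Phi(\mathbf c_k)$ is at most $\ell^{O(N)}$ times the uniform law on the box.

Under the uniform law, the real and imaginary parts of $g\cdot w_a$ are independent copies of $Z_a^H$. By $(B_r)$, (3.2) and $n_0\le\ell^2$,
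$$\mathbb P(0<|S_k|\le\delta\sqrt n)\le X^{-2}+\ell^{O(N)}\,\mathbb P\big(0<M_a^H\le\delta\sqrt{n_0a}\big)\le\ell^{O(N)}\psi(\delta)^2.\qquad\square$$

For odd $k$ we have $S_k\neq0$. Proposition 7, (3.2) and (3.4) therefore give
$$m_k(s)\ll\sum_{t\ge0}8^{-t}\,\mathbb P(s|S_k|\le2^t)\ll\Lambda\,\psi(1/T)^2\le\frac{\Lambda}{\min(T,Q(n))^2}.\tag{3.6}$$
With (2.1), this proves the inequality in Theorem 1.

## 4. The size of $Q(n)$

We use the prime number theorem modulo $4$ and Landau's asymptotic $\#(\mathcal S\cap[1,X])\sim\kappa X/\sqrt\ell$. In this section $X$ is any large number, and $\ell=\log X$. We also use the following standard bound [HR], valid uniformly for multiplicative $0\le F\le1$:
$$\sum_{n\le X}F(n)\ll\frac X\ell\exp\Big(\sum_{p\le X}\frac{F(p)}p\Big).$$
Taking $F(n)=\mathbf 1_{\mathcal S}(n)\,2^{-\#\{i:P_i(n)>X^c\}}$, with $0<c<1$, shows that
$$\{n:P_j(n)\le n^c\}\text{ has upper density }O(2^jc^{1/4}).\tag{4.1}$$

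For fixed $0<\theta\le1/2$, writing $n=P_1m$ and summing by parts gives
$$\#\{n\in\mathcal S:n\le X,\ P_1>X^{1-\theta}\}\sim\sum_{\substack{m\in\mathcal S\\ m<X^\theta}}\frac X{2m\log(X/m)}\sim\operatorname{artanh}(\sqrt\theta)\,\frac{\kappa X}{\sqrt\ell}.\tag{4.2}$$

Let $\mathbf m$ be a random element of $\mathcal S$ with no prime factor above $y$, with law $\mathbb P_y(\mathbf m=m)=1/(mW_y)$. The exponents of different primes in $\mathbf m$ are independent, and $\mathbb E\log\mathbf m\sim\frac12\log y$. Markov's inequality gives $\mathbb P_y(\mathbf m\le y)\ge\frac12-o(1)$. Since $\sum_{m\in\mathcal S,\,m\le y}1/m\sim2\kappa\sqrt{\log y}$, we obtain
$$W_y\le(4+o(1))\kappa\sqrt{\log y}.\tag{4.3}$$

An index $j\ge2$ is deficient for $n$ exactly when $n/P_1(n)$ lies in
$$\mathcal B_j=\{m:R_j(m)>P_{j-1}(m)^{2^j-1}\}.$$
Condition on $P_{j-1}(\mathbf m)=p$. This event involves only the exponents of primes $\ge p$. Hence the conditional expectation of $R_j(\mathbf m)^{3/\log p}$ is at most
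$$\exp\Big(\sum_{\substack{q<p\text{ prime}\\ q\equiv1\,(4)}}\frac{q^{3/\log p}-1}q\Big).$$
This is bounded. As $p\to\infty$ it tends to $\exp\big(\frac12\int_0^1(e^{3u}-1)\frac{du}u\big)<e^{4.13}$, the integral being $\sum_{k\ge1}3^k/(k\cdot k!)=8.258\ldots$ For fixed $j$, we have $P_{j-1}(\mathbf m)\to\infty$ in probability as $y\to\infty$. Markov's inequality and dominated convergence now give
$$\mathbb P_y(\mathcal B_j)\ll e^{-3\cdot2^j},\qquad\limsup_{y\to\infty}\mathbb P_y\Big(\bigcup_{j\ge2}\mathcal B_j\Big)\le\sum_{j\ge2}e^{4.13-3(2^j-1)}<0.008.\tag{4.4}$$

*Proof of Theorem 1(a).* By (4.2), the $n\le X$ with $P_1>\sqrt X$ have limiting proportion $\log(1+\sqrt2)>0.881$. For these, the index $1$ is not deficient. The number of them with another deficient index is at most
$$(1+o(1))\frac X\ell\,W_{\sqrt X}\ \mathbb P_{\sqrt X}\Big(\bigcup_{j\ge2}\mathcal B_j\Big).$$
By (4.3) and (4.4), this is a proportion at most $2\sqrt2\cdot0.008+o(1)<0.023$. Finally, $0.881-0.023>0.85$. $\square$

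*Proof of Theorem 1(b).* Fix $\epsilon>0$ and $J$. By (4.1) we may assume $P_1>X^\epsilon$, losing a proportion $O(\epsilon^{1/4})$. The number of such $n\le X$ with a deficient index $j>J$ is
$$\ll\frac X{\epsilon\ell}W_X\sum_{j>J}\mathbb P_X(\mathcal B_j)\ll\epsilon^{-1}e^{-2^J}\frac X{\sqrt\ell}.$$
For the remaining $n$ we have $Q(n)\ge P_J(n)$. So $\{Q(n)\le n^c\}$ has upper density
$$\ll\epsilon^{1/4}+\epsilon^{-1}e^{-2^J}+2^Jc^{1/4}.$$
Choose $\epsilon$, then $J$, then $c$. $\square$

## 5. Proof of Theorem 2

**Proposition 8.** Fix $l\ge2$ and put $D=2^l$. If $n\in\mathcal S^*$ is large, $T\ge\exp((\log n)^{0.36})$ and $P_l\ge T^6$, then
$$\mathrm{Var}\ge\Lambda^{-1}T^{-2-10/(D-1)}.$$

*Proof.* Implied constants may depend on $l$. Use Lemma 6 with $p_j=P_j$ for $j\le l$. Put $a=a_l$ and $v=w_a/\sqrt a$. Let $h_1$ be the least power of two with $2D^{3/2}h_1^{1-D}\le1/(4T)$, so that $h_1\ll T^{1/(D-1)}$.

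*Step 1: a lower bound for $|g\cdot v|$.* Let $h\le h_1$ be a power of two, and put $\delta_h=(2h+1)^{-D}/(2L_l)$. For large $n$ we have $\delta_h\ge T^{-3}\ge P_l^{-1/2}$. So for $1\le j\le l$ we have $\delta_h\sqrt{a_j}\ge1$ and $\psi_j(\delta_h)=\delta_h$. By $(A_j)$,
$$U(a_{j-1},p_j,h,\delta_h\sqrt{a_j})<(2h+1)^{-D}.$$
This is less than the probability of a single coefficient vector, so the event defining $U$ is empty.

It follows by induction on $j$ that every nonzero integer $g\in[-h,h]^{2^j}$ has $|g\cdot w_{a_j}|>\delta_h\sqrt{a_j}$. Indeed, the statement for $j-1$ guarantees $M\ne0$. In particular, $|g\cdot v|>\delta_h$ whenever $0<\|g\|_\infty\le h$.

*Step 2: one small sum of odd length.* For $h=2^t\le h_1$, apply the pigeonhole principle to $\{0,\dots,h\}^D$. Together with Step 1, it gives an integer vector $g_t$ with $\|g_t\|_\infty\le h$ such that $\beta_t=g_t\cdot v$ satisfies
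$$\delta_h<\beta_t\le\sqrt D\,h^{1-D}.$$
Thus $1/\beta_0\ll L_l$ and $\beta_{t-1}/\beta_t\ll L_l2^t$.

Given $\xi\in[-1,1]$, divide with remainder by $\beta_0$, then divide the remainder by $\beta_1$, and so on. This produces $g\in\mathbb Z^D$ with
$$\|g\|_\infty\ll L_lh_1^2,\qquad|\xi-g\cdot v|\le\sqrt D\,h_1^{1-D}.$$
Fix $\lambda\in\mathcal E_n$ and $\mu\in\mathcal E_{n/a}$. Approximate in this way the real and imaginary parts of $\lambda/(D\mu\sqrt a)$, obtaining $g$ and $g'$. Then
$$|\lambda-D\mu\,(g+ig')\cdot w_a|\le\frac{\sqrt n}{4T}=\frac1{4s}.$$

With $\varpi=x_p+iy_p$ we have $2x_p=\varpi+\bar\varpi$ and $2y_p=-i\varpi+i\bar\varpi$. So each coordinate of $D\mu w_a$ is a sum of $D$ points of $\mathcal E_n$, and $D$ is even. Hence there are $c^*\in\mathbb Z^d$ with odd coordinate sum and an integer $B$ such that
$$|\sigma(c^*)|\le\frac1{4s},\qquad\|c^*\|_\infty\le B\ll L_lT^{2/(D-1)}.$$

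*Step 3: many small sums of odd length.* At least $B^d/2$ vectors in $\{0,\dots,B\}^d$ have even coordinate sum. Their images under $\sigma$ lie in a disc of radius $dB\sqrt n$, which is covered by $O((dBT)^2)$ squares of diameter $1/(4s)$. Take the square containing the images of the most vectors, subtract one of these vectors from all of them, and add $c^*$. We get $\gg B^d(dBT)^{-2}$ vectors $c$ with odd coordinate sum, $\|c\|_\infty\le2B$ and $s|\sigma(c)|\le1/2$.

Let $\mathbf k$ be Poisson with mean $dB^2$, independent of the walk. The coordinates of $\mathbf c_{\mathbf k}$ are independent continuous-time simple random walks at time $B^2$. By the one-dimensional local limit theorem, each of our vectors has probability at least $e^{-O(d)}B^{-d}$. It can occur only when $\mathbf k$ is odd. Also
$$k^{3/2}\,\mathbb P(\mathbf k=k)\le\mathbb E\,\mathbf k^{3/2}\ll(dB^2)^{3/2},$$
so $b_k\gg(dB^2)^{-3/2}\,\mathbb P(\mathbf k=k)$ for odd $k$. By (2.1),
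$$\mathrm{Var}\gg(dB^2)^{-3/2}\,\mathbb P\big(\mathbf k\text{ odd},\ s|S_{\mathbf k}|\le\tfrac12\big)\ge e^{-O(N)}B^{-5}T^{-2}.$$
Inserting the bound on $B$ finishes the proof. $\square$

*Proof of Theorem 2(a).* Fix $l$. By Lemma 5, (4.1) and Theorem 1(b), almost all $n$ lie in $\mathcal S^*$ and satisfy $P_l>n^{6\theta(n)}$ and $Q(n)>n^{\theta(n)}$. In the stated range $\Lambda=T^{o(1)}$. So (3.6) and Proposition 8 give
$$T^{-2-10/(2^l-1)-o(1)}\le\mathrm{Var}\le T^{-2+o(1)}.$$
Now let $l\to\infty$ sufficiently slowly with $n$. $\square$

*Proof of Theorem 2(b).* Let $n\in\mathcal S^*$, $p=P_1$ and $m=n/p$. We claim that, for integers $|g|,|g'|\le h$,
$$x_pg+y_pg'\ne0\quad\Longrightarrow\quad|x_pg+y_pg'|\gg\frac{\sqrt p}{h\ell^5}.\tag{5.1}$$
We may assume that $h$ is a power of two, that $h\le\sqrt p$, and that $|x_pg+y_pg'|\le\sqrt p$. Let $Y$ be the least power of two with $Y\ge|x_pg+y_pg'|$. For $a=1$ and $H=h$ we have $\mathbb E[\mathbf 1_{M\ne0}/M]\ll1/h$. So (3.1) gives
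$$(2h+1)^{-2}\le U(1,p,h,Y)\ll\ell^5\,\frac Y{h\sqrt p},$$
which proves (5.1).

Each $\lambda\in\mathcal E_n$ equals $\nu(x_p\pm iy_p)$ with $|\nu|=\sqrt m$. Outside the event in (3.5), the real and imaginary parts of $S_k$ therefore have the form $x_pg+y_pg'$ with $|g|,|g'|\le\ell^2\sqrt{km}$. For odd $k$, (5.1) then gives $|S_k|/\sqrt n\gg\delta_k:=(\ell^7m\sqrt k)^{-1}$. By Proposition 7 and (3.4),
$$m_k(s)\ll X^{-2}+\sum_{\substack{\delta\gg\delta_k\\ \delta\text{ dyadic}}}(T\delta)^{-3}\Lambda m\delta^2\ll\Lambda\ell^7m^2\sqrt k\,T^{-3}.$$
Use this in (2.1) for $k\le X^3$. The larger $k$ contribute $O(X^{-3/2})=O(T^{-3})$. Hence
$$\mathrm{Var}\ll\Lambda\ell^8m^2T^{-3}.$$
By (4.2), a set of positive lower density has $m\le n^{\eta\tau/3}$. For its large regular elements, $\mathrm{Var}\le T^{-3+\eta}$ when $T\ge n^\tau$. $\square$

## 6. Proof of Theorem 4

We find a short translation that almost reverses the sign of every eigenfunction. Almost periods were obtained from Dirichlet's principle in [TL]. Almost *anti*-periods need the arithmetic input (3.6).

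*The translation.* Put $s'=\sqrt{A/n}\le s/\sqrt A$. Let $k$ be the largest odd integer with $k+2\le A^{1/N}$. It exceeds any fixed power of $\ell$.

By (3.6), $m_k(s')\ll\Lambda/A$. On the other hand, $\mathbf c_{(k+1)/2}$ is symmetric and takes at most $(k+2)^d\le\sqrt A$ values. Cauchy–Schwarz therefore gives
$$m_{k+1}(s')\ge\mathbb P(\mathbf c_{k+1}=0)\ge A^{-1/2}.$$
For $t\in[-1+(\log A)/k,\,1]$ we have $t^{k+1}\le t^k+2/A$. If $\Gamma$ took values only in this interval on the disc of radius $2s'$, we would get $A^{-1/2}\ll\Lambda/A$, which is false. So there is $z$ with $|z|\le2s'$ and $1+\Gamma(z)\le(\log A)/k$.

Normalise $\|f\|_2=1$. Cauchy–Schwarz in the Fourier expansion of $f$ gives, for all $y$,
$$|f(y+z)+f(y)|\le\big(2N(1+\Gamma(z))\big)^{1/2}\le\epsilon:=A^{-1/(3N)}.\tag{6.1}$$

*Small values of $f$.* Let $\Delta\sqrt n$ be the least distance between distinct points of $\mathcal E_n$. Proposition 7, applied to $S_2$, gives $N^{-2}\le\Lambda\max(\Delta,1/Q(n))^2$. Since $Q(n)\ge A>N\sqrt\Lambda$, we get $\Delta\ge1/(N\sqrt\Lambda)$.

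A union bound over pairs gives a unit vector $u$ with $|\langle\lambda-\lambda',u\rangle|\gg\Delta\sqrt n/N^2$ for all $\lambda\ne\lambda'$. On any segment $I$ of length $s'$ parallel to $u$, the mean of $f^2$ is then $1+O(N^4\sqrt{\Lambda/A})$. Hence $\sup_I|f|\ge1/2$.

Nazarov's form of Turán's lemma [N] states that an exponential polynomial $F(t)=\sum_{j\le N}c_je^{i\xi_jt}$ with real $\xi_j$ satisfies
$$\sup_I|F|\le(C|I|/|E|)^{N-1}\sup_E|F|$$
for every interval $I$ and every $E\subset I$ of positive measure, with $C$ absolute. So $|f|\le\epsilon$ on a proportion $O(A^{-1/(3N^2)})$ of each such segment.

Apart from a proportion $O(s'/s)$, any disc of radius $s$ is a disjoint union of such segments. By Fubini's theorem and (6.1), we have $\operatorname{sgn}f(y+z)=-\operatorname{sgn}f(y)$ outside a proportion $O(A^{-1/(3N^2)})$ of the disc. Thus
$$\mathcal D(f;x+z,s)+\mathcal D(f;x,s)\ll A^{-1/(3N^2)}.$$
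These two defects differ by $O(|z|/s)=O(A^{-1/2})$, which proves the bound.

The last sentence of the theorem follows from $N^2\le\ell^{0.696}$ and from Theorem 1(b), which gives $Q(n)\ge\exp((\log n)^{0.999})$ for almost all $n$. $\square$

## 7. Proof of Theorem 3

**Lemma 9.** Let $0<\alpha\le1/4$ and $\eta>0$. Any subset of $\mathcal E_n$ of diameter at most $n^{1/2-\alpha}$ has
$$\ll_{\alpha,\eta}N^{1-\alpha\max(4,\,\log_2(1/\alpha))+\eta}$$
elements.

The exponent $4\alpha$ follows the approach of Granville and Wigman [GW], who build on Cilleruelo and Córdoba [CC]. The two halves of the proof are weighted forms of the Plotkin and Hamming bounds for codes.

*Proof.* Let $\prod_j p_j^{\nu_j}$ be the part of $n$ composed of primes $\equiv1\pmod4$. We may assume it is not $1$. Fix a Gaussian prime $\varpi_j$ above each $p_j$. Associate to $\lambda$ the vector $k\in\Omega=\prod_j\{0,\dots,\nu_j\}$ of the exponents of the $\varpi_j$ in $\lambda$. Then $|\Omega|=N/4$. Put
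$$\omega_j=\frac{\nu_j\log p_j}{\log n},\qquad\operatorname{dist}(k,k')=\sum_j\omega_j\frac{|k_j-k'_j|}{\nu_j},$$
so that $\sum\omega_j\le1$. Two points $\lambda,\lambda'$ have a common divisor of norm $n^{1-\operatorname{dist}(k,k')}$. So our subset injects onto a set $\mathcal C\subset\Omega$ with pairwise distances at least $2\alpha$.

*First bound.* Fix $t,\epsilon>0$ with $t+\epsilon<4\alpha$. Order the indices so that $\omega_j/\log(\nu_j+1)$ is nondecreasing. Let $i$ be least with $\prod_{j\le i}(\nu_j+1)\ge|\Omega|^t$. Then $\sum_{j<i}\omega_j\le t$.

Split $\mathcal C$ into $O(|\Omega|^{1-t})$ classes by fixing $k_j$ for $j>i$ and confining $k_i/\nu_i$ to an interval of length $\epsilon$. Two independent, identically distributed variables in an interval have mean distance at most half its length. So a class of size $q$ satisfies $2\alpha(1-1/q)\le(t+\epsilon)/2$, and $q=O(1)$. Hence $|\mathcal C|\ll N^{1-t}$.

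*Second bound.* Fix $0<\beta<\alpha$ and $k\in\Omega$. Put $q_j=\lfloor\log_2(\nu_j+1)\rfloor$ and $\theta_j=\nu_j/(2^{q_j}-1)\in[1,2]$. Let the $e_j$ be independent random integers, where $e_j$ has $q_j$ independent binary digits, each equal to $1$ with probability $\theta_j\beta\le1/2$. Then $\mathbb E e_j=\beta\nu_j$.

List $\{0,\dots,\nu_j\}$ in order of distance from $k_j$, and let $k'_j$ be entry number $e_j$, counting from $0$. Then $|k_j'-k_j|\le e_j$. By Markov's inequality, $\operatorname{dist}(k,k')<\alpha$ with probability at least $1-\beta/\alpha$.

The binary entropy of $y\le1/2$ is at least $y\log_2(2/y)$. Also $q_j\theta_j\ge\log_2(\nu_j+1)$, since $q/(2^q-1)$ is decreasing. So $k'$ has entropy at least $\beta\log_2(1/\beta)\log_2|\Omega|$ bits. Its information content is a sum of at most $\log_2|\Omega|$ independent bounded terms. By Chebyshev's inequality, outside an event of probability $\frac12(1-\beta/\alpha)$, the value taken by $k'$ has probability at most $|\Omega|^{-\beta\log_2(1/\beta)}e^{O(\sqrt{\log N})}$.

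Hence the open ball of radius $\alpha$ about $k$ has at least $|\Omega|^{\beta\log_2(1/\beta)}e^{-O(\sqrt{\log N})}$ points. These balls are disjoint for $k\in\mathcal C$. Taking $\beta$ close to $\alpha$ finishes the proof. $\square$

*Proof of Theorem 3(a).* Put $c=\max(4,\log_2(1/\varepsilon))$. Let $u_1,u_2,\dots$ be independent and uniform on $\mathcal E_n/\sqrt n$. For fixed $0\le\beta\le\varepsilon$, Lemma 9 shows that
$$\text{any disc of radius }O(n^{-\beta})\text{ contains }u_1\text{ with probability }\ll N^{-c\beta+\eta}.\tag{7.1}$$
Fix $0<\alpha<\varepsilon$ and put $\zeta=n^{-\alpha}$. By (2.1), for $n>1$,
$$\mathrm{Var}\ll n^{-3(\varepsilon-\alpha)}+\sup_{k\ge3}\mathbb P(|u_1+\dots+u_k|\le\zeta).$$
The first term is $O(N^{-2})$.

For $k=3$, both $u_2$ and $u_3$ must lie within $O(\zeta)$ of one of the points $e^{\pm2\pi i/3}u_1$. By (7.1), this has probability $\ll N^{-2c\alpha+2\eta}$.

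For $k\ge4$, condition on $u_5,\dots,u_k$. Tile the plane by squares of side $\zeta$, and apply Cauchy–Schwarz to the masses that the symmetric law of $u_1+u_2$ gives to these squares. This bounds the probability by a constant times $\mathbb P(|u_1+\dots+u_4|\le2\zeta)$. For unit complex numbers,
$$\prod_{i<j\le3}|u_i+u_j|=\big||u_1+u_2+u_3|^2-1\big|,\qquad\sum_{i<j\le3}|u_i+u_j|^2\ge3 .$$
So on the last event, after permuting $u_1,u_2,u_3$, we have $|u_1+u_2|\,|u_1+u_3|\le8\zeta$. For any fixed integer $J\ge1$ there is then $0\le i<J$ with
$$|u_1+u_2|\le2\zeta^{i/J},\qquad|u_1+u_3|\le4\zeta^{(J-1-i)/J}.$$
Apply (7.1) to $u_4$, $u_3$ and $u_2$ in turn. The probability is $\ll N^{-c\alpha(2-1/J)+3\eta}$. Take $\alpha$ close to $\varepsilon$, $J$ large and $\eta$ small. $\square$

*Proof of Theorem 3(b).* We adapt the near-hexagonal construction of [KWY, §5]. Fix $\eta>0$ with $\varepsilon(4+5\eta)<2$. Let $z_1,z_2\in\mathbb Z[i]$ be the primitive vectors in the positive quadrant whose slopes are consecutive convergents of $\sqrt3$, and put $A=|z_2|\asymp|z_1|$. For integers $1\le u\le A^\eta$, the number $z=z_1+uz_2$ has argument $\pi/3+O(A^{-2})$.

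As a polynomial in $u$, $|z|^2$ has discriminant $-4$, so it has at most two roots modulo each prime. It therefore has on average $O(\log\log A)$ distinct prime factors below $A^\eta$, and it always has $O(1)$ larger ones. So we can choose $u$ such that $|z|^4$ has $\exp(O((\log\log A)^2))$ divisors.

Let $m\le A^\eta$ be the largest product of an initial segment of the primes $\equiv1\pmod4$. Put $n=m|z|^4\ll A^{4+5\eta}$. We have $\log N_m\gg\log A/\log\log A$, and $N_n/N_m$ lies between $1$ and the number of divisors of $|z|^4$. Hence $N_n=N_m^{1+o(1)}$.

For each $\mu\in\mathcal E_m$, the points $\mu z^2,\ \mu|z|^2,\ \mu\bar z^2$ of $\mathcal E_n$ have sum $O(\sqrt n/A^2)$. This is $o(1/s)$ when $T=n^\varepsilon$. The term $k=3$ of (2.1) then gives
$$\mathrm{Var}\gg N_m/N_n^3=N_n^{-2-o(1)}.\qquad\square$$

*Proof of Theorem 3(c).* In (2.1) keep the term $k=1$, and the triples $(\lambda,\lambda,\lambda)$ in the term $k=3$. This gives $\mathrm{Var}\gg K(T)+N^{-2}K(3T)$. The standard asymptotic for $J_1$ reads
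$$K(t)=\frac{1-\sin4\pi t+O(1/t)}{2\pi^4t^3}.$$
Since $\sin x+\sin3x=4\sin x\cos^2x\le8/(3\sqrt3)<2$, we get $K(T)+K(3T)\gg T^{-3}$ for large $T$. $\square$
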